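\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\size}[1]{\left|#1\right|}
\newcommand{\hc}{Hall's Condition}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}\ }

\title{Hall's Condition for Latin Rectangles with Holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider a partial latin square whose filled cells form a rectangle, apart from some holes inside it. Hilton and Vaughan proved that \hc\ guarantees a completion if no column contains two holes. We prove that it does so whenever each hole is alone in its row or alone in its column. Conversely, among the patterns that have five holes in distinct rows and columns, no other pattern has this property. The number five cannot be reduced.

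We also settle two questions of Hilton and Vaughan. When the holes form a rectangle, \hc\ is always sufficient precisely if that rectangle has one row, has one column, or is $2\times2$. Deciding whether a partial latin square satisfies \hc\ is co-NP-complete.
\end{abstract}

\section{Introduction}\label{sec:intro}

Our starting point is Ryser's description of the latin rectangles that extend to latin squares of a given order.

\begin{theorem}[Ryser, 1951 \cite{ryser}]\label{ryser}
Suppose that the filled cells of a partial latin square of order $n$ form an $r\times s$ rectangle, in which the symbol $\sigma$ occurs $\nu(\sigma)$ times. A completion exists if and only if $\nu(\sigma)\ge r+s-n$ for each of the $n$ symbols $\sigma$.
\end{theorem}

When some cells of the rectangle are empty, a natural replacement for these inequalities is a list colouring condition of Hilton and Johnson \cite{hj}. A \emph{line} is a row or a column, and a set of cells is \emph{independent} if no line contains two of them. A filled cell \emph{supports} the symbol that it contains, and an empty cell supports the symbols that are missing from both of its lines. Write $\alpha(\sigma,T)$ for the greatest number of independent cells of a set $T$ that support $\sigma$. \emph{\hc} requires that
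\[ \sum_\sigma \alpha(\sigma,T)\ge \size T \]
for every set $T$ of cells. Every completable partial latin square satisfies it. Cropper asked whether the converse holds, and an example of Goldwasser shows that it does not (see \cite{bghj,hv}). Nevertheless, Bobga, Goldwasser, Hilton and Johnson \cite{bghj} showed that several completion theorems can be restated as saying that \hc\ suffices when the filled cells have a certain shape.

Throughout, $P$ is a partial latin square of order $n$ whose filled cells lie in the upper left $r\times s$ rectangle $R$. The empty cells of $R$ are the \emph{holes}, and $B$ is the set of holes. Bobga and Johnson proved that \hc\ is sufficient when there is one hole (see \cite{hv}), and this was generalized as follows.

\begin{theorem}[Hilton and Vaughan, 2011 \cite{hv}]\label{hv}
If no column contains two holes, then $P$ is completable if and only if it satisfies \hc.
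\end{theorem}

We know of no later result that allows more general holes. The recent extensions of Ryser's Theorem in \cite{bah,bjy} prescribe other frequencies for the symbols, but start from a full rectangle. Our first theorem is the following.

\begin{theorem}\label{stars}
Suppose that each hole is the only hole in its row or the only hole in its column. Then $P$ is completable if and only if it satisfies \hc.
\end{theorem}

In fact it is enough to impose this hypothesis, for each symbol separately, on the holes that support that symbol (Theorem~\ref{general}).

Our main result says that, except for patterns that can be covered by four lines, Theorem~\ref{stars} accounts for every shape for which \hc\ suffices. A \emph{pattern} is a finite set of cells, considered up to renaming rows and columns. Call a pattern \emph{good} if, for all $n$, $r$ and $s$, every $P$ that has this pattern of holes and satisfies \hc\ is completable. Otherwise call it \emph{bad}.

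\begin{theorem}\label{main}
A pattern containing five independent cells is good if and only if each of its cells is alone in its row or alone in its column. This becomes false if five is replaced by four.
\end{theorem}

Hilton and Vaughan asked whether \hc\ is sufficient when the holes form a $2\times t$ rectangle. Theorem~\ref{main} does not apply to these patterns, but we can deal with all rectangles.

\begin{theorem}\label{rect}
The $k\times l$ rectangle is a good pattern if and only if $k=1$, $l=1$ or $k=l=2$.
\end{theorem}

For list colouring, Hilton and Johnson \cite{hj} determined the graphs for which \hc\ is always sufficient, and Marcotte and Seymour \cite{ms} studied the analogous question for extending edge-colourings. Our problem has two further features. The holes must be filled so that Ryser's inequalities hold, and \hc\ includes inequalities for cells outside $R$. Both affect the answer.

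We then turn to complexity. In \cite{hv} the following problem is shown to be in co-NP, and it is left open whether it is in P, or even in NP.

\begin{problem}\label{hcprob}
Given a partial latin square, decide whether \hc\ holds.
\end{problem}

\begin{theorem}\label{conp}
Problem~\ref{hcprob} is co-NP-complete.
\end{theorem}

Deciding completability is NP-complete \cite{colbourn}, and it remains NP-hard under the promise that \hc\ holds \cite{hv}. For the patterns of Theorem~\ref{stars} it takes polynomial time. Hardness returns for patterns that are only slightly more general.

\begin{theorem}\label{nph}
It is NP-hard to decide whether $P$ is completable, under the promise that it satisfies \hc, in each of the following cases:
\begin{enumerate}[(i)]
\item the holes form a rectangle with two rows;
\item no line contains more than two holes.
\end{enumerate}
\end{theorem}

Section~\ref{sec:prelim} expresses \hc\ in terms of the rectangle $R$ alone. In Section~\ref{sec:good} we prove Theorem~\ref{stars} and show that two further patterns are good. Section~\ref{sec:bad} completes the proofs of Theorems \ref{main} and \ref{rect}, and Section~\ref{sec:complexity} contains those of Theorems \ref{conp} and \ref{nph}.

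\section{Preliminaries}\label{sec:prelim}

We regard a set of cells as a bipartite graph, in which the cell $(i,j)$ is an edge joining row $i$ to column $j$. A \emph{zigzag} is a path with three edges, that is, a set of cells
\begin{equation}\label{zigzag}
a=(p,u),\qquad b=(v,u),\qquad c=(v,q),\qquad\text{where } p\ne v,\ u\ne q.
\end{equation}
The hypothesis of Theorem~\ref{stars} says that $B$ contains no zigzag, or equivalently that every component of $B$ is a star.

We use three classical theorems on bipartite graphs (see \cite{diestel}). Hall's Theorem says that one side can be covered by a matching if each of its subsets has at least as many neighbours as members. The K\"onig--Egerv\'ary Theorem says that a largest matching and a smallest vertex cover have the same size. K\"onig's Theorem says that a bipartite multigraph of maximum degree $\Delta$ has a proper edge-colouring with $\Delta$ colours.

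A \emph{scheme} consists of a rectangular array, a set $B$ of its cells called holes, and a finite set of symbols. Each symbol $\sigma$ has a set $V_\sigma$ of lines and an integer \emph{demand} $\mu(\sigma)$. A hole supports $\sigma$ if both its lines are in $V_\sigma$, and $B_\sigma$ is the set of such holes. We define $\alpha(\sigma,T)$ for $T\subseteq B$ as before, and write $d(\lambda)$ for the number of holes in a line $\lambda$. A \emph{filling} gives each hole a symbol that it supports, with no symbol repeated in a line. A \emph{solution} is a filling that uses each $\sigma$ at least $\mu(\sigma)$ times.

In the \emph{scheme of $P$}, the array is $R$, the set $V_\sigma$ consists of the lines of $R$ from which $\sigma$ is missing, and $\mu(\sigma)=r+s-n-\nu(\sigma)$, where $\nu(\sigma)$ counts the occurrences of $\sigma$ in $P$. By Theorem~\ref{ryser}, $P$ is completable if and only if its scheme has a solution.

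To translate \hc, choose numbers in $\{0,1\}$ as follows: a number $\kappa$; a number $t(e)$ for each hole; a number $x(\lambda)$ for each line; and, for each symbol, numbers $z'_\sigma$, $z''_\sigma$ and $h_\sigma(\lambda)$ for $\lambda\in V_\sigma$. With $i$ denoting a row and $j$ a column, put
\begin{align*}
w(i,j)&=t(i,j)-x(i)-x(j)+\kappa, & y_\sigma(i)&=h_\sigma(i)+z'_\sigma-x(i),\\
z_\sigma&=z'_\sigma+z''_\sigma-\kappa, & y_\sigma(j)&=h_\sigma(j)+z''_\sigma-x(j).
\end{align*}
The choice is an \emph{obstruction} if, for every symbol $\sigma$,
\begin{equation}\label{dual}
z_\sigma\ge0,\qquad y_\sigma\ge0,\qquad w(i,j)+z_\sigma\le y_\sigma(i)+y_\sigma(j)\quad\text{for }(i,j)\in B_\sigma,
\end{equation}
and if moreover
\[ \Gamma:=\sum_{e\in B}w(e)+\sum_\sigma z_\sigma\mu(\sigma)-\sum_\sigma\sum_{\lambda\in V_\sigma}y_\sigma(\lambda)\ge1. \]

\begin{lemma}\label{obstruction}
$P$ satisfies \hc\ if and only if its scheme has no obstruction.
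\end{lemma}

\begin{proof}
It is enough to test \hc\ on sets of empty cells \cite[Theorem~10]{hv}. So by the K\"onig--Egerv\'ary Theorem, it fails if and only if there are numbers $t(e)\in\{0,1\}$ for all empty cells of $P$, and $h_\sigma(\lambda)\in\{0,1\}$ for all lines of $P$ missing $\sigma$, such that $\sum t-\sum h\ge1$ and
\begin{equation}\label{cover}
t(i,j)\le h_\sigma(i)+h_\sigma(j)\quad\text{whenever the empty cell $(i,j)$ supports $\sigma$.}
\end{equation}

The last $n-s$ columns are empty. We may therefore give all of them the values of one that maximizes $\sum_i t(i,j)-\sum_\sigma h_\sigma(j)$. This preserves (\ref{cover}) and does not decrease $\sum t-\sum h$. We then do the same with the last $n-r$ rows. Now $t$ has a constant value $x(\lambda)$ on the continuation outside $R$ of each line $\lambda$ of $R$, and a constant value $\kappa$ on the lower right corner. Also $h_\sigma$ has a constant value $z'_\sigma$ on the last $n-s$ columns, and a constant value $z''_\sigma$ on the last $n-r$ rows. If $r=n$ or $s=n$, we take any undefined value to be $0$.

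Condition (\ref{cover}) reads $y_\sigma(i)\ge0$ to the right of $R$, $y_\sigma(j)\ge0$ below $R$, and $z_\sigma\ge0$ in the corner. On the holes it is the last inequality of (\ref{dual}). Conversely, any choice satisfying (\ref{dual}) defines numbers $t$ and $h$ of this form that satisfy (\ref{cover}). In either direction,
\begin{align*}
\sum t-\sum h={}&\sum_{e\in B}t(e)+(n-s)\sum_{i\le r}x(i)+(n-r)\sum_{j\le s}x(j)+(n-r)(n-s)\kappa\\
&-\sum_\sigma\Bigl((n-s)z'_\sigma+(n-r)z''_\sigma+\sum_{\lambda\in V_\sigma}h_\sigma(\lambda)\Bigr).
\end{align*}
Row $i$ belongs to $n-s+d(i)$ of the sets $V_\sigma$, and $V_\sigma$ contains $n-s+\mu(\sigma)$ rows. The same holds for columns with $n-r$ in place of $n-s$. Finally, $(n-r)(n-s)=\size B-\sum_\sigma\mu(\sigma)$. Substituting these identities gives $\sum t-\sum h=\Gamma$.
\end{proof}

The next lemma contains the inequalities that we shall use to construct completions.

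\begin{lemma}\label{ineq}
Suppose that $P$ satisfies \hc. Let $X$ be a set of rows of $R$, let $Y$ be a set of columns of $R$, and let $T\subseteq B$. Write $T_X$ and $T_Y$ for the sets of cells of $T$ that lie in a line of $X$ and of $Y$ respectively, and put
\begin{align*}
A_0(\sigma)&=\alpha(\sigma,T_X\cap T_Y),\\
A_1(\sigma)&=\alpha(\sigma,T_Y)+\size{V_\sigma\cap X}-\mu(\sigma),\\
A_2(\sigma)&=\alpha(\sigma,T_X)+\size{V_\sigma\cap Y}-\mu(\sigma),\\
A_3(\sigma)&=\alpha(\sigma,T)+\size{V_\sigma\cap(X\cup Y)}-2\mu(\sigma).
\end{align*}
Then
\begin{equation}\label{mixed}
\sum_\sigma\min\{A_0(\sigma),A_1(\sigma),A_2(\sigma),A_3(\sigma)\}\ \ge\ \size T-\sum_{\lambda\notin X\cup Y}d(\lambda).
\end{equation}
\end{lemma}

\begin{proof}
Let $\kappa=0$, let $t$ be the indicator function of $T$, and let $x$ be $0$ on $X\cup Y$ and $1$ elsewhere. Then $\sum_e w(e)$ is the right side of (\ref{mixed}). Let $(z'_\sigma,z''_\sigma)$ be $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$ according as the minimum is attained by $A_0$, $A_1$, $A_2$ or $A_3$. Put $h_\sigma=1$ on the rows of $V_\sigma$ outside $X$ if $z'_\sigma=0$, and on the columns of $V_\sigma$ outside $Y$ if $z''_\sigma=0$. Also put $h_\sigma=1$ on a smallest set of lines covering the remaining cells of $T\cap B_\sigma$, and $h_\sigma=0$ elsewhere. Then (\ref{dual}) holds, and $\sum_\lambda y_\sigma(\lambda)-z_\sigma\mu(\sigma)$ equals the minimum in question. By Lemma~\ref{obstruction} we have $\Gamma\le0$, which is (\ref{mixed}).
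\end{proof}

Two consequences of \hc\ will be used repeatedly. For all $T,J\subseteq B$ and every set $S$ of symbols,
\begin{align}
\sum_\sigma\alpha(\sigma,T)&\ge\size T,\label{C}\\
\sum_{\sigma\in S}\bigl(\mu(\sigma)-\alpha(\sigma,B-J)\bigr)&\le\size J.\label{P}
\end{align}
The first is part of the definition. For the second, take $X=\emptyset$, all the columns as $Y$, and $T=B-J$ in (\ref{mixed}), using $A_1$ on $S$ and $A_0$ elsewhere.

To verify \hc\ we use weak linear programming duality; compare \cite[Theorem~14]{hv}. A \emph{weighting} of a scheme is a family of non-negative reals $\theta_\sigma(e)$, vanishing for $e\notin B_\sigma$, such that the sum $\theta_\sigma(\lambda)$ of $\theta_\sigma$ along each line $\lambda$ is at most $1$. Write $\size{\theta_\sigma}=\sum_e\theta_\sigma(e)$. A weighting is a \emph{fractional solution} if $\sum_\sigma\theta_\sigma(e)=1$ for each hole and $\size{\theta_\sigma}\ge\mu(\sigma)$ for each symbol.

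\begin{lemma}\label{duality}
For any obstruction and any weighting,
\[ \Gamma\le\sum_{e\in B}w(e)\Bigl(1-\sum_\sigma\theta_\sigma(e)\Bigr)+\sum_\sigma z_\sigma\bigl(\mu(\sigma)-\size{\theta_\sigma}\bigr)-\sum_\sigma\sum_{\lambda\in V_\sigma}y_\sigma(\lambda)\bigl(1-\theta_\sigma(\lambda)\bigr). \]
In particular, a scheme with a fractional solution has no obstruction.
\end{lemma}

\begin{proof}
The right side minus $\Gamma$ is
$\sum_\sigma\sum_{(i,j)\in B_\sigma}\theta_\sigma(i,j)\bigl(y_\sigma(i)+y_\sigma(j)-w(i,j)-z_\sigma\bigr)$,
which is non-negative by (\ref{dual}). For a fractional solution the right side is at most $0$.
\end{proof}

Lastly, \hc\ is sufficient for list colouring any graph whose blocks are complete \cite{hj}. For line graphs of forests this gives the following.

\begin{theorem}[Hilton and Johnson, 1990 \cite{hj}]\label{forest}
If the holes of a scheme form a forest and (\ref{C}) holds for all $T\subseteq B$, then the scheme has a filling.
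\end{theorem}

\section{A further generalization of Ryser's Theorem}\label{sec:good}

We follow the plan of Hilton and Vaughan's proof of Theorem~\ref{hv}: meet the demands, independently fill all the holes, and then combine the two. The first step uses the following lemma.

\begin{lemma}\label{pack}
In a scheme, let each $B_\sigma$ be partitioned into classes, and let $\beta(\sigma,T)$ be the number of these classes that meet $T$. Suppose that
\[ \sum_{\sigma\in S}\bigl(\mu(\sigma)-\beta(\sigma,B-J)\bigr)\le\size J \]
for all $J\subseteq B$ and all sets $S$ of symbols of positive demand. Then there are pairwise disjoint sets $M_\sigma\subseteq B_\sigma$ such that $\size{M_\sigma}=\max\{\mu(\sigma),0\}$ and $M_\sigma$ has at most one cell in each class of $B_\sigma$.
\end{lemma}

\begin{proof}
Consider only symbols of positive demand. Put $k_\sigma=\beta(\sigma,B)$, so that $k_\sigma\ge\mu(\sigma)$ by the case $J=\emptyset$. Form a bipartite graph with the pairs $(\sigma,K)$ on one side, where $K$ is a class of $B_\sigma$. On the other side put the holes, together with $k_\sigma-\mu(\sigma)$ spare vertices for each $\sigma$. Join $(\sigma,K)$ to the cells of $K$ and to the spare vertices for $\sigma$.

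Given a set $W$ of pairs, let $S$ be the set of their symbols and $J$ the union of their classes. Then
\[ \size W\le\sum_{\sigma\in S}\bigl(k_\sigma-\beta(\sigma,B-J)\bigr)\le\size J+\sum_{\sigma\in S}\bigl(k_\sigma-\mu(\sigma)\bigr), \]
and the right side is the number of neighbours of $W$. So some matching covers all the pairs. For each $\sigma$ it matches at least $\mu(\sigma)$ pairs to holes, and we choose $M_\sigma$ from these holes.
\end{proof}

For the last step we use a version of the exchange argument of Mendelsohn and Dulmage \cite{md}.

\begin{lemma}\label{merge}
Suppose that a scheme has a filling, and let $M_\sigma\subseteq B_\sigma$ be pairwise disjoint independent sets. Suppose that for each $\sigma$, either $\size{M_\sigma}\le1$ or $B_\sigma$ contains no zigzag. Then some filling uses each $\sigma$ at least $\size{M_\sigma}$ times.
\end{lemma}

\begin{proof}
Say that a cell of $M_\sigma$ is \emph{correct} in a filling if it contains $\sigma$. Suppose that $\sigma$ is used fewer than $\size{M_\sigma}$ times. Then some $e\in M_\sigma$ has no $\sigma$ in either of its lines. Indeed, if $\size{M_\sigma}=1$ then $\sigma$ is not used at all. Otherwise $M_\sigma$ meets $\size{M_\sigma}$ of the stars that form the components of $B_\sigma$, and one of these contains no $\sigma$. Replacing the entry of $e$ by $\sigma$ gives a filling with one more correct cell. After at most $\size B$ replacements we have the required filling.
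\end{proof}

Theorem~\ref{stars} is contained in part (a) of the next theorem.

\begin{theorem}\label{general}
Suppose that either
\begin{enumerate}[(a)]
\item no set $B_\sigma$ contains a zigzag, or
\item $B$ is a forest, and no set $B_\sigma$ with $\mu(\sigma)\ge2$ contains a zigzag.
\end{enumerate}
Then $P$ is completable if and only if it satisfies \hc.
\end{theorem}

\begin{proof}
Only sufficiency needs proof, so assume \hc.

\step{Step 1.} If $\mu(\sigma)\ge2$, take the components of $B_\sigma$ as its classes. They are stars, so $\beta(\sigma,T)=\alpha(\sigma,T)$. Otherwise take $B_\sigma$ as a single class. In both cases $\mu(\sigma)-\beta(\sigma,T)$ equals $\mu(\sigma)-\alpha(\sigma,T)$ whenever it is positive. Hence (\ref{P}) gives the hypothesis of Lemma~\ref{pack}, and we obtain disjoint independent sets $M_\sigma\subseteq B_\sigma$ of sizes $\max\{\mu(\sigma),0\}$.

\step{Step 2.} In case (b) there is a filling by Theorem~\ref{forest}. In case (a), join each hole $e$ to the pairs $(\sigma,K)$ for which $K$ is a component of $B_\sigma$ containing $e$. A set $T$ of holes has $\sum_\sigma\alpha(\sigma,T)$ neighbours. By (\ref{C}) some matching covers $B$, and this matching defines a filling.

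\step{Step 3.} Lemma~\ref{merge} now gives a solution, so $P$ is completable.
\end{proof}

In case (a) this proof amounts to two matching computations and at most $\size B$ replacements, and \hc\ fails if either matching does not exist. So completability can then be decided in polynomial time.

We next show that two patterns containing zigzags are good. Here we need more of Lemma~\ref{ineq} than (\ref{C}) and (\ref{P}).

\begin{lemma}\label{square}
The $2\times2$ rectangle is good.
\end{lemma}

\begin{proof}
Let $B=\{1,2\}\times\{1,2\}$ and assume \hc. Call $\sigma$ \emph{full} if $B_\sigma=B$. If $\sigma$ is not full then $B_\sigma$ lies in a line, so by Theorem~\ref{general} we may assume that there is a full symbol. By (\ref{C}), two holes in a line cannot both support only this symbol. So both cells of some diagonal support other symbols, and placing the full symbol on the other diagonal gives a filling. If every demand is at most $1$, then Steps 1 and 3 above give a solution.

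By (\ref{P}), a symbol of demand at least $2$ is full and has demand exactly $2$, and the positive demands sum to at most $4$. If two symbols have demand $2$, give each a diagonal. So let $\sigma$ be the only one, and let $D$ be the set of symbols of demand $1$. Then $\size D\le2$, and $B_\tau\ne\emptyset$ for $\tau\in D$. If $D$ contains a full symbol $\tau$, place the other member of $D$, if there is one, in a hole supporting it. Complete a diagonal with $\tau$, and give $\sigma$ the other diagonal.

We may thus assume that no member of $D$ is full. If $D=\{\tau,\tau'\}$, then $B_\tau\cup B_{\tau'}$ does not lie in a line, as otherwise (\ref{P}) would fail with that line as $J$ and $S=D\cup\{\sigma\}$. Hence $\tau$ and $\tau'$ are supported by opposite cells. So, whatever the size of $D$, its members can be placed on one diagonal and $\sigma$ on the other. This extends to a solution if every hole supports a symbol other than $\sigma$.

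Suppose finally that $(1,1)$ supports only $\sigma$. Then $(1,2)$ and $(2,1)$ each support another symbol. Suppose that some $\tau\in D$ has $B_\tau=\{(2,2)\}$, so that row $1$ is not in $V_\tau$. Apply Lemma~\ref{ineq} with $X$ consisting of row $1$, all the columns as $Y$, and $T=\{(1,1),(2,1)\}$. The right side of (\ref{mixed}) is $0$. But $A_1(\sigma)=0$, $A_1(\tau)=-1$, and $A_0=0$ for all other symbols, a contradiction. So each member of $D$ is supported by $(1,2)$ or $(2,1)$. Two members cannot be supported by the same one, since their supporting holes would then lie in one line. Hence there is a solution with $\sigma$ in $(1,1)$ and $(2,2)$.
\end{proof}

Call a cell of a pattern \emph{isolated} if it is alone in both its row and its column.

\begin{lemma}\label{four}
The pattern consisting of a zigzag and two isolated cells is good.
\end{lemma}

\begin{proof}
Let $B=Z\cup F$, where $Z=\{a,b,c\}$ is as in (\ref{zigzag}) and $F$ consists of the two isolated cells. Suppose that $P$ satisfies \hc\ but its scheme has no solution. By Theorem~\ref{forest} it has a filling.

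All sets of symbols in this proof consist of symbols of positive demand. For such a set $S$, let $N(S)$ be the set of cells of $F$ that support a member of $S$, and put
\[ \mu(S)=\sum_{\tau\in S}\mu(\tau),\qquad \delta(S)=\mu(S)-\size{N(S)}. \]
The function $\delta$ is supermodular: $\delta(S\cup S')+\delta(S\cap S')\ge\delta(S)+\delta(S')$. Applying (\ref{P}) to $J\cup N(S)$ gives
\begin{equation}\label{delta}
\delta(S)\le\size J+\sum_{\tau\in S}\alpha(\tau,Z-J)\qquad\text{for all }J\subseteq Z.
\end{equation}
Call a symbol \emph{active} if some cell of $Z$ supports it, and \emph{full} if all three do. A symbol supported by both $a$ and $c$ is full. By (\ref{delta}) we always have $\delta(S)\le3$. If $S$ has no active member then $\delta(S)\le0$. If it has exactly one then $\delta(S)\le2$, and in the case of equality we call $S$ \emph{critical}. The active member of a critical set is full.

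\step{Step 1.} We find a set $S$ and a full symbol $\sigma\in S$ such that either
\begin{enumerate}[(i)]
\item $S$ is critical, or
\item $\delta(S)=3$, the cell $b$ supports every active member of $S$, and $\delta(S')\le1$ for all $S'\subseteq S-\sigma$.
\end{enumerate}
We may assume that no set is critical. Partition each $B_\tau$ into $B_\tau\cap Z$ and single cells of $F$. If Lemma~\ref{pack} applied, then Lemma~\ref{merge}, used on $Z$ with the sets $M_\tau\cap Z$, would give a filling of $Z$ that extends to a solution. So the hypothesis of Lemma~\ref{pack} fails for some set $S$ and some $J'\subseteq B$. It still fails after we replace $J'\cap F$ by $N(S)$. With $J=J'\cap Z$ this says that $\delta(S)>\size J+m$, where $m$ is the number of members of $S$ supported in $Z-J$.

By (\ref{delta}), some $\sigma\in S$ has $\alpha(\sigma,Z-J)=2$. So $\sigma$ is full and $J\subseteq\{b\}$. As $S$ is not critical, $\size J+m=2$ and $\delta(S)=3$. If $J=\{b\}$, then neither $a$ nor $c$ supports a member of $S-\sigma$, and (ii) follows from (\ref{delta}). If $J=\emptyset$, then $S-\sigma$ has exactly one active member. By (\ref{delta}) for $\{a\}$ and for $\{c\}$, it is supported in both $\{b,c\}$ and $\{a,b\}$, and hence by $b$. Since no set is critical, (ii) holds again.

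\step{Step 2.} We try to place $\sigma$ in $a$ and $c$. Let $\varepsilon(S')$ be $\delta(S')-2$ if $\sigma\in S'$, and $\delta(S')$ otherwise. Then $\varepsilon$ is supermodular, and
\begin{equation}\label{eps}
\varepsilon(S')\le0\quad\text{if $S'$ has no active member other than $\sigma$.}
\end{equation}
If $\varepsilon(S')\ge2$, then $\sigma\notin S'$ and $\delta(S\cap S')\ge\delta(S)+2-3$, which is impossible under both (i) and (ii). So $\varepsilon\le1$, and the sets with $\varepsilon=1$ are closed under intersection.

Suppose that $b$ supports a symbol $\tau\ne\sigma$ that belongs to every set with $\varepsilon=1$. After we place $\sigma$ in $a$ and $c$ and $\tau$ in $b$, Hall's Theorem shows that the remaining demands can be met in $F$, and we obtain a solution. Therefore one of the following holds:
\begin{enumerate}[(A)]
\item $b$ supports only $\sigma$;
\item there is a set $S_1$ with $\varepsilon(S_1)=1$ such that $b$ supports no member of $S_1-\sigma$.
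\end{enumerate}
Under (ii) we have $\varepsilon(S)=1$, and then (\ref{eps}) fails for $S$ in case (A), and for $S\cap S_1$ in case (B). So $S$ is critical, and
\begin{equation}\label{crit}
\mu(S)=\size{N(S)}+2,\qquad \size{S-\sigma}\le\mu(S-\sigma)\le\size{N(S)}.
\end{equation}

\step{Step 3.} Suppose that (A) holds, and first that $v\notin V_\tau$ for all $\tau\in S-\sigma$. Apply Lemma~\ref{ineq} with $X=\{v\}$, all the columns as $Y$, and $T=\{a,b\}\cup(F-N(S))$. The right side of (\ref{mixed}) is $1-\size{N(S)}$. Using $A_1$ on $S$ and $A_0$ elsewhere, the left side is at most $2-\mu(S)=-\size{N(S)}$, a contradiction.

By this argument and its transpose, there are $\tau,\tau'\in S-\sigma$ with $v\in V_\tau$ and $u\in V_{\tau'}$. By (A) no symbol other than $\sigma$ has both $u$ and $v$ among its lines, so $\tau\ne\tau'$, and $N(S)=F$ by (\ref{crit}). Now take $X=\{v\}$, $Y=\{u\}$ and $T=B$. The right side of (\ref{mixed}) is $-1$. We have $A_1(\sigma)=2-\mu(\sigma)$. For each other member $\pi$ of $S$, one of $A_1(\pi)$ and $A_2(\pi)$ is $-\mu(\pi)$, and $A_0=0$ outside $S$. So the left side is at most $2-\mu(S)=-2$, a contradiction.

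\step{Step 4.} Suppose that (B) holds, and put $U=S\cup S_1$. Supermodularity and (\ref{eps}) give $\varepsilon(U)\ge1$, so $\delta(U)=3$. No member of $U-\sigma$ is supported by $b$. By (\ref{delta}) for $\{c\}$ and for $\{a\}$, the set $U-S$ contains a symbol supported by $a$ and a symbol supported by $c$, and these must be distinct. Thus $\mu(U)\ge\mu(S)+2$, and so $\size{N(U)}\ge\size{N(S)}+1$.

Let $X$ consist of $v$ and the rows of the cells in $F-N(U)$. After transposing if necessary, we may assume that
\[ V_\sigma\cap X=\{v\},\qquad V_\tau\cap X=\emptyset\quad\text{for }\tau\in S-\sigma. \]
Indeed, if $N(S)=\emptyset$ then $S=\{\sigma\}$, and $F-N(U)$ has at most one cell, one of whose lines is not in $V_\sigma$. Otherwise $\size{N(S)}=1$ and $N(U)=F$. Then $S-\sigma$ has at most one member $\tau$, and one of $u$ and $v$ is not in $V_\tau$.

Take $Y=\emptyset$ and $T=\{a,b\}\cup(F-N(S))$. The right side of (\ref{mixed}) is $-2-\size{N(S)}-\size{N(U)}$. Using $A_3$ on $S$, $A_2$ on $U-S$ and $A_0$ elsewhere, the left side is at most
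\[ 2-2\mu(S)-\mu(U-S)=-3-\size{N(S)}-\size{N(U)}. \]
This contradiction completes the proof.
\end{proof}

\section{The converse}\label{sec:bad}

We first turn an arbitrary scheme into a partial latin square. Like the realization of frameworks in \cite[Section~4]{hv}, the construction applies K\"onig's Theorem twice.

\begin{lemma}\label{realize}
For every scheme there is a partial latin square $P$ with the same holes such that
\begin{enumerate}[(i)]
\item each hole supports the same symbols in $P$ as in the scheme;
\item $P$ is completable if and only if the scheme has a solution;
\item $P$ satisfies \hc\ if the scheme has no obstruction.
\end{enumerate}
If all demands lie in $\{0,1,2\}$, then $P$ can be found in polynomial time.
\end{lemma}

\begin{proof}
Let the array be $k\times l$. Choose an integer $m$, at least as large as the number of symbols, with $m\ge k+l+1+\max_\sigma\size{\mu(\sigma)}$ and $m^2\ge\size B-\sum_\sigma\mu(\sigma)$. Add new symbols as follows.
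\begin{itemize}
\item For each cell that is not a hole, add a symbol with $V_\sigma=\emptyset$ and demand $0$, and write it in that cell.
\item For each line $\lambda$, add symbols with $V_\sigma=\{\lambda\}$ and demand $0$ until $\lambda$ is in exactly $m+d(\lambda)$ of the sets $V_\sigma$.
\item Add symbols with $V_\sigma=\emptyset$ and demand $-1$ until $\sum_\sigma\mu(\sigma)=\size B-m^2$.
\item Add symbols with $V_\sigma=\emptyset$ and demand $0$ until the number $n$ of symbols is at least $3m$.
\end{itemize}
Put $r=s=n-m$. We extend the array to an $r\times r$ array in two steps.

\step{Step 1.} Form a bipartite multigraph with the symbols on one side, and the $k$ rows and $m$ extra vertices on the other. Join $\sigma$ to row $i$ if $i\notin V_\sigma$ and $\sigma$ is not already written in row $i$. Each row then has degree $r-l$. Let $l_\sigma$ be the number of columns in $V_\sigma$, and give $\sigma$ a further $m+\mu(\sigma)-l_\sigma\ge0$ edges, going to extra vertices. The total number of these edges is
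\[ nm+(\size B-m^2)-(lm+\size B)=m(r-l), \]
so we can distribute them so that each extra vertex has degree $r-l$. A symbol has degree at most $k+m+\mu(\sigma)\le r-l$.

Colour the edges properly with the colours $l+1,\dots,r$. If an edge of colour $j$ joins $\sigma$ to row $i$, write $\sigma$ in the cell $(i,j)$. If it joins $\sigma$ to an extra vertex, say that $\sigma$ is \emph{barred} from column $j$. For $j\le l$, say that $\sigma$ is barred from column $j$ if $j\in V_\sigma$. Thus $\sigma$ is barred from exactly $m+\mu(\sigma)$ columns, and is written in none of them.

\step{Step 2.} Join each of the $r$ columns to the symbols that are neither written in it nor barred from it. Each column has degree $r-k$. Each symbol has degree at most $r-m-\mu(\sigma)\le r-k$. Colour the edges properly with the colours $k+1,\dots,r$, and write $\sigma$ in $(i,j)$ if an edge of colour $i$ joins $\sigma$ to column $j$.

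\medskip
Regard the result as a partial latin square $P$ of order $n$. Among the original lines, $\sigma$ is missing from exactly those in $V_\sigma$. It occurs $r-m-\mu(\sigma)$ times, so its demand in $P$ is $\mu(\sigma)$. Hence the scheme of $P$ differs from the given one only by further lines that have no holes, and further symbols that have non-positive demand and are supported by no hole. This gives (i) and (ii). Deleting these lines and symbols from an obstruction does not decrease $\Gamma$, so (iii) follows from Lemma~\ref{obstruction}. Finally, for demands in $\{0,1,2\}$ we can take $m$ and $n$ of polynomial size, and bipartite edge-colouring takes polynomial time.
\end{proof}

From now on we specify a symbol by listing some holes; unless stated otherwise, $V_\sigma$ is the set of their lines. A symbol specified by a single hole is \emph{private} to that hole.

\begin{lemma}\label{monotone}
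If a scheme with set of holes $B_0$ has neither a solution nor an obstruction, then every pattern containing $B_0$ is bad. In particular, a pattern containing a bad pattern is bad.
\end{lemma}

\begin{proof}
Let $B\supseteq B_0$. Enlarge the array if necessary, and make each $e\in B-B_0$ a hole with a private symbol of demand $1$. A solution must put each of these symbols in its own hole, and so restricts to a solution of the original scheme. By (\ref{dual}), each new hole and its private symbol together contribute at most $0$ to $\Gamma$, so an obstruction also restricts to an obstruction. The new scheme therefore has neither, and $B$ is bad by Lemma~\ref{realize}. The last statement follows using Lemma~\ref{obstruction}.
\end{proof}

\begin{lemma}\label{three}
A pattern is bad if it contains a zigzag and three cells lying in none of the four lines of that zigzag.
\end{lemma}

\begin{proof}
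Label the zigzag as in (\ref{zigzag}). Call the other three cells $f_1,f_2,f_3$, in such a way that if they form a zigzag then $f_1$ is not its middle cell. Take these six cells as the holes of a scheme with the following symbols.
\[
\begin{array}{l|cccccc}
\text{symbol} & \sigma & \rho & \rho' & \pi & \pi' & \tau\\ \hline
\text{holes} & a,b,c,f_2 & a,f_1 & c,f_1 & f_2,f_3 & f_3 & b\\
\text{demand} & 2 & 1 & 1 & 1 & 1 & 0
\end{array}
\]
In addition, put the column $u$ in $V_\pi$ and the row $v$ in $V_{\pi'}$. Each symbol is supported by exactly the holes listed. In a solution, $\pi'$ would occupy $f_3$, then $\pi$ would occupy $f_2$, and then $\sigma$ would occupy $a$ and $c$. This leaves only $f_1$ for both $\rho$ and $\rho'$. So there is no solution.

Suppose that there is an obstruction. We apply Lemma~\ref{duality} to four placements of symbols, regarded as weightings with values in $\{0,1\}$, and discard some non-positive terms.
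\[
\begin{array}{cccccc|l}
a & b & c & f_1 & f_2 & f_3 & \text{consequence}\\ \hline
\sigma & \tau & \sigma & \rho' & \pi & \pi' & 1\le z_\rho\\
\rho & \sigma & \rho' & \rho & \sigma & \pi' & 1\le z_\pi-z_\rho-y_\pi(u)\\
\rho & \sigma & \rho' & \rho & \sigma & \pi & 1\le z_{\pi'}-z_\rho-y_{\pi'}(v)\\
\sigma & \text{empty} & \sigma & \rho' & \pi & \pi' & 1\le w(b)+z_\rho
\end{array}
\]
Since $z_\pi,z_{\pi'}\le2$, the first three inequalities force
\[ z_\rho=1,\qquad z_\pi=z_{\pi'}=2,\qquad y_\pi(u)=y_{\pi'}(v)=0. \]
Thus $\kappa=0$ and $z''_\pi=z'_{\pi'}=1$, and the definition of $y$ gives $x(u)=x(v)=1$. Hence $w(b)\le-1$, contrary to the fourth inequality. So there is no obstruction, and Lemma~\ref{monotone} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A pattern with no zigzag is good by Theorem~\ref{stars}. Suppose that $B$ contains a zigzag, and has a maximum matching $M$ of size at least five. The component containing the zigzag contains at least two edges of $M$. Take a shortest path between two distinct edges $e,e'$ of $M$. Its interior vertices are not covered by $M$, and no two uncovered vertices are adjacent, so the path has length one or two. In the first case it forms a zigzag with $e$ and $e'$, and in the second case it forms a zigzag with $e$. This zigzag shares no line with the edges of $M-\{e,e'\}$, of which there are at least three. So $B$ is bad by Lemma~\ref{three}.

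The pattern of Lemma~\ref{four} is good, contains a zigzag, and has four independent cells. This proves the last statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rect}]
The rectangles listed are good by Theorem~\ref{stars} and Lemma~\ref{square}. By Lemma~\ref{monotone} and transposition, it remains to show that the $2\times3$ rectangle is bad. We use Goldwasser's square of order $6$ \cite[Figure~1]{hv}, with the entries in its last row and column erased. Figure~\ref{fig} shows the resulting $5\times5$ rectangle $R$.

\begin{figure}[ht]
\[
\begin{array}{|c|c|c|c|c|}\hline
1&2&3&4&5\\ \hline
3&6&1&2&4\\ \hline
5&4&2&6&3\\ \hline
2&5&\{4,6\}&\{1,3\}&\{1,6\}\\ \hline
4&1&\{5,6\}&\{3,5\}&\{2,6\}\\ \hline
\end{array}
\]
\caption{A $2\times3$ rectangle of holes, with the symbols that each hole supports.}\label{fig}
\end{figure}

The symbol $6$ has demand $2$, the symbols $1,3,5$ have demand $1$, and the symbols $2,4$ have demand $0$. Giving weight $1/2$ to both symbols in each hole yields a fractional solution, so there is no obstruction. A solution would have $6$ in $(4,5)$ and $(5,3)$, or in $(4,3)$ and $(5,5)$. In the first case $1$ and $5$ need the two holes of column $4$, leaving no place for $3$. In the second case $(4,5)$ contains $1$ and $(5,3)$ contains $5$, so both holes of column $4$ must contain $3$. Hence there is no solution.
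\end{proof}

\section{Complexity questions}\label{sec:complexity}

By Lemma~\ref{realize}, our reductions need only construct schemes.

\begin{proof}[Proof of Theorem~\ref{conp}]
For a given set $T$, each $\alpha(\sigma,T)$ is the size of a maximum matching, so the problem is in co-NP, as observed in \cite{hv}. It is NP-complete to decide whether a graph $G$ has an independent set of a given size $k\ge1$ \cite{gj}. We construct a partial latin square that fails \hc\ if and only if $G$ has such a set.

Orient the edges of $G$ arbitrarily. Take a row $o$. For each vertex $g$, take a row $p_g$, a column $q_g$, and the holes $(o,q_g)$ and $(p_g,q_g)$. For each edge $f$, directed from $g$ to $g'$, take a row $v_f$, a column $u_f$, and the zigzag of holes
\[ a_f=(p_g,u_f),\qquad b_f=(v_f,u_f),\qquad c_f=(v_f,q_{g'}). \]
Any two rows have holes in at most one common column, so $B$ has no $4$-cycle. All symbols have demand $0$, and they are as follows.
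\begin{itemize}
\item For each edge $f$, one symbol $\sigma_f$ specified by $a_f,b_f,c_f$.
\item For each line $\lambda$ of the form $p_g$ or $q_g$, a set of $d(\lambda)-1$ symbols specified by the holes in $\lambda$.
\item A set of $k-1$ symbols specified by the holes in row $o$.
\item For each cell $(i,j)$ that is not a hole, a set of $2\size B$ symbols with $V_\sigma=\{i,j\}$. No hole supports these.
\end{itemize}
Let $P$ be given by Lemma~\ref{realize}.

\step{Claim 1. Inequality (\ref{C}) fails for some $T\subseteq B$ if and only if $G$ has an independent set of size $k$.}

Let $K_g$ be the set of holes in $p_g$ or $q_g$. The sets $K_g$ and the cells $b_f$ partition $B$. We split $\size T-\sum_\sigma\alpha(\sigma,T)$ into contributions from the vertices, the edges and the row $o$.

A vertex $g$ contributes $\size{T\cap K_g}$, less $d(\lambda)-1$ for each $\lambda\in\{p_g,q_g\}$ that meets $T$. This is $1$ if $K_g\subseteq T$. Otherwise it is at most $0$, since $\size{K_g}=d(p_g)+d(q_g)-1$ and a set meeting only one of the two lines omits $(p_g,q_g)$. An edge $f$ contributes $\size{T\cap\{b_f\}}-\alpha(\sigma_f,T)$. This is at most $0$, and is at most $-1$ if $a_f,c_f\in T$. The row $o$ contributes $1-k$ if it meets $T$, and $0$ otherwise.

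Let $I=\{g:K_g\subseteq T\}$, and let $e(I)$ be the number of edges of $G$ within $I$. If the total is positive, then $I\ne\emptyset$ and $\size I-e(I)\ge k$. Deleting one end of each edge within $I$ leaves an independent set of size at least $k$. Conversely, if $I$ is independent and $\size I=k$, let $T$ consist of the sets $K_g$ with $g\in I$ and all the cells $b_f$. Then the total is $1$. This proves Claim~1.

\step{Claim 2. If (\ref{C}) holds for all $T\subseteq B$, then the scheme has no obstruction.}

Suppose that there is an obstruction, and let $T$ be the set of holes with $w(e)>0$. By (\ref{dual}),
\begin{equation}\label{ybound}
\sum_{\lambda\in V_\sigma}y_\sigma(\lambda)\ge\sum_{e\in M}w(e)\qquad\text{for every independent set }M\subseteq B_\sigma.
\end{equation}
If $w\le1$ on all holes, this gives $\Gamma\le\size T-\sum_\sigma\alpha(\sigma,T)\le0$. So $w(e)=2$ for some hole $e$. Then $\kappa=1$, and the set $X$ of rows with $x(i)=0$ and the set $Y$ of columns with $x(j)=0$ are both non-empty.

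Suppose that some $(i,j)\in X\times Y$ is not a hole. Each of the $2\size B$ symbols with $V_\sigma=\{i,j\}$ has $y_\sigma(i)+y_\sigma(j)\ge z'_\sigma+z''_\sigma\ge\kappa=1$. Since $w\le2$, it follows that $\Gamma\le0$. Hence $X\times Y\subseteq B$.

As $B$ has no $4$-cycle, $\size X=1$ or $\size Y=1$. The two cases are treated alike, so suppose that $X=\{i_0\}$. Every cell of $T$ has a line in $X\cup Y$. A row other than $i_0$ has at most one hole in the columns of $Y$, and hence at most one cell of $T$. So $T$ is a forest, and by Theorem~\ref{forest} the cells of $T$ have a filling. Applying (\ref{ybound}) to the cells that receive $\sigma$, and summing over $\sigma$, again gives $\Gamma\le0$. This proves Claim~2.

\medskip
By the two claims and parts (i) and (iii) of Lemma~\ref{realize}, $P$ fails \hc\ exactly when $G$ has an independent set of size $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nph}]
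We reduce from 3-SAT \cite{gj}, after a standard preparation. Replace each occurrence of a variable by a new variable, and call the resulting clauses the \emph{first group}. If a variable has been replaced by $\xi_1,\dots,\xi_m$ with $m\ge2$, add the clauses $\bar\xi_i\vee\xi_{i+1}$, with indices modulo $m$. These form the \emph{second group}. Satisfiability is unchanged, each clause has at least two literals, and each literal occurs at most once in each group.

In both constructions, each hole has a private symbol of demand $0$. For each literal $\ell$ there are holes $e_1(\ell)$ and $e_2(\ell)$. A clause in group $i$ has a symbol of demand $1$, specified by the holes $e_i(\ell)$ for its literals $\ell$.

For (i), take two rows, and two columns for each variable $\xi$, and let all cells be holes. The four holes belonging to $\xi$ specify a symbol $\sigma_\xi$ of demand $2$. Assign one diagonal of this block to $\xi$ and the other to $\bar\xi$, and let $e_i(\ell)$ be the cell in row $i$ of the diagonal assigned to $\ell$. In a solution $\sigma_\xi$ occupies one diagonal. Regard the literal of the other diagonal as true. The clause symbols can all be placed if and only if every clause has a true literal.

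For (ii), take an isolated hole $f_\xi$ for each variable $\xi$, and a zigzag for each literal $\ell$, with no line shared between any two of these. The end cells of the zigzag are $e_1(\ell)$ and $e_2(\ell)$. For $\ell\in\{\xi,\bar\xi\}$, the zigzag of $\ell$ and the hole $f_\xi$ specify a symbol $\sigma_\ell$ of demand $2$. In a solution, if $\sigma_\ell$ does not occupy $f_\xi$ then it occupies both end cells. So any assignment that makes $\ell$ true whenever $\sigma_\ell$ occupies $f_\xi$ satisfies the formula. Conversely, given a satisfying assignment, put $\sigma_\ell$ in $f_\xi$ and the middle cell if $\ell$ is true, and in the end cells otherwise. The clause symbols can then be placed, and private symbols fill the remaining holes.

Thus each scheme has a solution if and only if the formula is satisfiable. Each also has a fractional solution. Give every symbol of demand $2$ weight $1/2$ in its four holes, give every clause symbol weight $1/2$ in two of its holes, and bring the total in each hole up to $1$ with the private symbol. The theorem now follows from Lemmas \ref{duality} and \ref{realize}.
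\end{proof}

\section{Concluding remarks}

We have not classified all the patterns that have no five independent cells, that is, those that can be covered by four lines. What remains is to find a finite list. By Lemma~\ref{monotone}, a pattern is bad if and only if it contains a minimal bad pattern. By the proof of Theorem~\ref{main}, a minimal bad pattern with five independent cells must consist of a zigzag and three isolated cells. A pattern covered by four lines is determined by its cells at the crossings of these lines, together with the number of other lines of each of boundedly many types. Since $\mathbb N^d$ has no infinite antichain (Dickson's Lemma), there are only finitely many minimal bad patterns. It would be interesting to list them.

One can also restrict $r$, $s$ and $n$. By Theorem~\ref{general}(b), if $r+s\le n+1$ then \hc\ is sufficient whenever the holes form a forest. So the classification in this range differs from Theorem~\ref{main}, and we have not determined it.

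\begin{thebibliography}{99}

\bibitem{bah} A. Bahmanian, Ryser's Theorem for $\rho$-latin rectangles, arXiv:2201.04793 (2022).

\bibitem{bjy} A. Bahmanian and A. Johnsen-Yu, Embedding equitable rectangles, arXiv:2606.26335 (2026).

\bibitem{bghj} B. B. Bobga, J. L. Goldwasser, A. J. W. Hilton and P. D. Johnson Jr., Completing partial latin squares: Cropper's question, \emph{Australas. J. Combin.} 49 (2011), 127--151.

\bibitem{colbourn} C. J. Colbourn, The complexity of completing partial Latin squares, \emph{Discrete Appl. Math.} 8 (1984), 25--30.

\bibitem{diestel} R. Diestel, \emph{Graph Theory}, 5th edition, Springer, 2017.

\bibitem{gj} M. R. Garey and D. S. Johnson, \emph{Computers and Intractability}, Freeman, 1979.

\bibitem{hj} A. J. W. Hilton and P. D. Johnson Jr., Extending Hall's Theorem, in \emph{Topics in Combinatorics and Graph Theory}, Physica-Verlag, 1990, 359--371.

\bibitem{hv} A. J. W. Hilton and E. R. Vaughan, Hall's Condition for partial latin squares, arXiv:1107.2639 (2011).

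\bibitem{ms} O. Marcotte and P. D. Seymour, Extending an edge-coloring, \emph{J. Graph Theory} 14 (1990), 565--573.

\bibitem{md} N. S. Mendelsohn and A. L. Dulmage, Some generalizations of the problem of distinct representatives, \emph{Canad. J. Math.} 10 (1958), 230--241.

\bibitem{ryser} H. J. Ryser, A combinatorial theorem with an application to latin rectangles, \emph{Proc. Amer. Math. Soc.} 2 (1951), 550--552.

\end{thebibliography}

\end{document}
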